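\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{lem}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}\newcommand{\F}{\mathbb F}\newcommand{\cO}{\mathcal O}
\newcommand{\fp}{\mathfrak p}\newcommand{\Nm}{\mathrm N}\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ct}{\mathrm{ct}}\newcommand{\Fb}{\overline{\mathbb F}_p}

\begin{document}
\title{A Honda--Tate theorem for Picard curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every finite field of characteristic $p\equiv1\pmod 3$, we determine exactly which zeta functions belong to Picard curves $y^3=f(x)$, $\deg f=4$. The proof lifts the Jacobian together with its Frobenius endomorphism and then builds the resulting hermitian lattice from local data. Serre's obstruction becomes an explicit condition at the prime $3$. The Jacobian is not required to be simple or ordinary.
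\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Statement of the main results}

We determine the zeta functions of Picard curves over the finite fields of characteristic $p\equiv1\pmod3$. This is a case of the problem of deciding which Weil polynomials come from curves of a given genus. That problem was solved in genus one by Deuring and Waterhouse \cite{Wa}, and in genus two by Howe, Nart and Ritzenthaler \cite{HNR}. In genus three it is open, although the supersingular case in characteristic two is known \cite{NR}.

Let $\omega=e^{2\pi i/3}$, $K=\Q(\omega)$, $\cO=\Z[\omega]$ and $\theta=\omega-\bar\omega=\sqrt{-3}$. \emph{A congruence with no modulus indicated is taken modulo $\theta$}, so it is an equality in $\F_3$. Fix a prime $p\equiv1\pmod 3$, a power $q=p^\nu$, and a primitive cube root of unity $\zeta\in\F_p$. Put $\fp=(p,\omega-\zeta^2)$.

A Picard curve over $\F_q$ is a smooth plane quartic $C:y^3=f(x)$, where $f\in\F_q[x]$ is separable of degree $4$. We let $\omega$ act on its Jacobian $J$ through $(x,y)\mapsto(x,\zeta y)$. The $\cO$-linear characteristic polynomial of the Frobenius endomorphism of $J$ is a cubic $P_C\in\cO[T]$, and the Weil polynomial of $C$ is $P_C\overline{P}_C$. We say that a polynomial \emph{occurs} if it equals $P_C$ for some $C$.

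\begin{defn}
A cubic $P=T^3-aT^2+bT-d\in\cO[T]$ is \emph{admissible} if its complex roots have absolute value $\sqrt q$, if $v_\fp(d)=\nu$, and if exactly one of its distinct irreducible factors over $K_\fp=\Q_p$ has non-unit roots.
\end{defn}

The last condition is automatic when $q=p$. For admissible $P$ we put
\[
\Delta=\frac{\operatorname{disc}P}{d^2}
=\frac{(a\bar a)^2}{q^2}+18\,\frac{a\bar a}{q}-4\,\tr\Bigl(\frac{a^3}{d}\Bigr)-27\ \in\Q .
\]

\begin{thm}\label{thm:irr}
Every polynomial that occurs is admissible. An admissible $P$ which is irreducible over $K$ occurs if and only if either
\begin{itemize}
\item[(i)] $(a,d)\equiv(0,1)$, $(1,-1)$ or $(-1,-1)$; or
\item[(ii)] $(a,d)\equiv(-1,1)$ and $\Delta$ is not a square in $\Q_3$.
\end{itemize}
\end{thm}

For example, take $q=7$, $\zeta=2$ and $P=T^3-2T^2+(5-\theta)T-7(5-\theta)/2$. Then $\Delta=-107\cdot(3/7)^2$ is a $3$-adic square. So $P$ does not occur, whereas its quadratic twist $-P(-T)$ does.

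We turn to reducible polynomials. An admissible $P$ has exactly one irreducible factor over $K$ whose constant term lies in $\fp$. Let $P^0$ be the largest power of that factor dividing $P$, and write $P=P^0P^1$. The roots of $P^1$ are a generator of $\bar\fp^{\,\nu}$ times roots of unity, by Kronecker's theorem. The substitution $P(T)\mapsto P(\omega T)$ corresponds to a cubic twist of the curve. After such twists, each reducible admissible $P$ has one of the shapes listed below.

In the list, $\pi=(x+y\theta)/2$ and $\alpha$ lie in $\cO$, and $t,x,y\in\Z$. We write $\ct(z)$ for the largest integer dividing $z\in\cO$. Divisors and primes are positive, and a prime is \emph{inert} if it is $2$ modulo $3$.

\begin{thm}\label{thm:red}
A reducible admissible $P$ occurs if and only if the condition listed for its shape holds.
\begin{itemize}
\item[(A)] $P=(T-\pi)^3$. Condition: $\pi\equiv1$.

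\item[(B1)] $P^1=T-\pi$, and $P^0=T^2-tT+q$ is irreducible. Put $r=x-t$ and $D=t^2-4q$. Condition: one of the following holds.
\begin{itemize}
\item $(t,\pi)\equiv(0,-1)$ or $(1,1)$, $D$ is not a square in $\Q_3$, and $D$ is not a square in $\Q_\ell$ for some inert prime $\ell\mid r$.
\item $(t,\pi)\equiv(-1,-1)$, and $r$ is not $-1$, not an inert prime, and not the cube of an inert prime $\ell$ with $\ell^2\mid y$.
\item $(t,\pi)\equiv(-1,1)$, $r\ne3$, and $3\nmid y$ if $r=9$.
\end{itemize}

\item[(B2)] $P^1=T-\pi$, and $P^0=T^2-\theta tT-q$ is irreducible. Put $r=y-t$. Condition: $r$ has a prime factor other than $3$, or else $3\mid r$ and $\pi\equiv1$.

\item[(B3)] $P^1=T-\pi$ and $P^0=(T-\alpha)^2$. Condition: $\ct(\pi-\alpha)$ has a divisor $m>1$ such that $\pi\equiv\alpha\equiv1$ or $m\equiv\alpha\equiv-\pi$.

\item[(C1)] $P^0=T-\pi$ and $P^1=T^2+\bar\pi^2$. Condition: $\pi\equiv-1$, and $x^2-2q$ is neither $-1$ nor a prime.

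\item[(C2)] $P^0=T-\pi$ and $P^1=(T-\alpha)^2$. Condition: $\ct(\pi-\alpha)$ has a divisor $m\notin\{1,2,3,4,6\}$ such that $\pi\equiv\alpha\equiv1$ or $m\equiv\pi\equiv-\alpha$.

\item[(C3)] $P^0=T-\pi_0$ with $\pi_0=\pi$, and $P^1=(T-\pi_1)(T-\pi_2)$ with $\pi_1\ne\pi_2$ in $\cO$. If the three roots are congruent, we twist so that $\pi_i=\omega^i\bar\pi$ for $i=1,2$. Condition: the roots are not all $\equiv-1$, and one of the following holds.
\begin{itemize}
\item There are divisors $m_{ij}$ of $n_{ij}=\ct(\pi_i-\pi_j)$ such that the integers
\[c_0=-m_{01}m_{02},\qquad c_1=m_{01}m_{12},\qquad c_2=m_{02}m_{12}\]
are different from $\pm1$ and, for $\{i,j,k\}=\{0,1,2\}$:
\textup{(1)} if two of the $m_{ij}$ are even, then every $n_{ij}/m_{ij}$ is odd;
\textup{(2)} if $3\mid m_{ij}$, then $c_k\equiv1$;
\textup{(3)} if $\pi_i\equiv\pi_j\equiv-\pi_k$, then $c_k\equiv-\pi_k$.
\item The roots are all $\equiv1$, and each of the two integers $(-x\pm y)/2$ is positive or has an inert prime factor.
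\end{itemize}
\end{itemize}
\end{thm}

\subsection{Strategy and ideas of proof}

\subsubsection{From isogeny classes to curves}
Honda--Tate theory supplies an isogeny class with a prescribed Weil polynomial. To reach a curve of genus three, two further questions must be answered.
\begin{itemize}
\item[(I)] Does the class contain a principally polarized variety which is geometrically indecomposable?
\item[(S)] Such a variety is a Jacobian or the quadratic twist of one. Can the first alternative be arranged?
\end{itemize}
The sign in (S) is Serre's obstruction \cite{Se}. It can vary within an isogeny class, so the two questions have to be treated together.

\subsubsection{The works of Deligne, Howe and Kottwitz}
Deligne \cite{De} and Howe \cite{Ho} describe ordinary polarized abelian varieties over finite fields by lattices with an endomorphism. Kottwitz \cite{Ko} describes the points of PEL Shimura varieties by local data subject to a reciprocity law, and the case of one-dimensional $p$-divisible groups is developed in \cite{HT}. We use these ideas in an elementary form. Our construction of unimodular lattices with a given characteristic polynomial is in the manner of \cite{GM} and \cite{BT}, and gluing along a resultant is used as in \cite{HNR}.

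For an individual threefold, the sign in (S) can be computed from a Siegel modular form \cite{Ri}. Individual Picard curves with complex multiplication are constructed in \cite{KW}. The action of Frobenius on the branch points is known to constrain the Weil polynomial: see \cite{AFP} for Picard curves and \cite{CDF} for hyperelliptic curves. We are not aware of an earlier necessary and sufficient criterion for Picard curves.

\subsubsection{Our treatment of (I) and (S)}
Since $p$ splits in $K$, the group $J[\fp^\infty]$ has dimension one. Lubin--Tate theory therefore lifts $J$ with its Frobenius, whatever its Newton polygon. The lift gives a unimodular hermitian lattice $\Lambda$ of signature $(2,1)$ with a similitude $\gamma$.

Question (I) becomes the absence of vectors of norm one in a certain definite sublattice. For (S), the orthogonal group of $\Lambda/\theta\Lambda$ is $\{\pm1\}\times S_4$, and the Frobenius of a Picard curve lies in the factor $S_4$ that permutes the roots of $f$. This tells $\gamma$ from $-\gamma$.

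When $P$ is irreducible, the reciprocity law imposes no condition beyond the determinant of the lattice, and the whole problem is local at $3$. When $P$ is reducible, the norm of an eigenvector links the prime $3$ to the other primes. This is the origin of the exceptions in Theorem \ref{thm:red}.

\subsection{Further results: the proportion of polynomials that occur}

\begin{cor}\label{cor:count}
As $q=p$ tends to infinity through the primes $\equiv1\pmod3$, the proportion of admissible polynomials that occur tends to $31/48$.
\end{cor}

\subsection{Comments on the scope}
We do not treat the characteristics $p\not\equiv1\pmod 3$, where our lifting argument is unavailable. Nor do we treat curves of genus three other than Picard curves.

Section 2 contains the results on hermitian lattices. In Section 3 we reduce the problem to lattices (Theorem \ref{thm:lattice}) and deduce the main theorems. The appendix proves a lemma on binary lattices which is needed only for (C2).

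\medskip\noindent\textbf{Notations.}
We write $\tr$ and $\Nm$ for the trace and norm of $K/\Q$, and $\cO_\ell=\cO\otimes\Z_\ell$. Hermitian forms $h$ are linear in the first variable. The norm of a vector $e$ is $h(e,e)$, and $\langle m\rangle$ is the rank one lattice with a generator of norm $m$. A unimodular hermitian $\cO_\ell$-lattice is determined by its rank and its determinant in $\Z_\ell^\times/\Nm\cO_\ell^\times$ \cite{Ja}. This group is trivial for $\ell\neq3$ and is $\{\pm1\}$ for $\ell=3$. A unimodular $\cO$-lattice of signature $(2,1)$ has determinant $-1$.

\section{Lattice theoretic preparations}

A monic polynomial $Q$ of degree $k$ over $\cO$ or $\cO_\ell$ is \emph{self-dual} if $T^k\overline Q(q/T)=\overline Q(0)Q(T)$. This holds for $Q\in\cO[T]$ whose roots have absolute value $\sqrt q$. A \emph{$Q$-space} is a nondegenerate hermitian space with a semisimple endomorphism $\gamma$ of characteristic polynomial $Q$ such that $h(\gamma u,\gamma v)=q\,h(u,v)$. A \emph{$Q$-lattice} is a $\gamma$-stable integral lattice in a $Q$-space.

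\subsection{The group $S(W)$}

Let $W$ be a nondegenerate ternary quadratic space over $\F_3$. Up to scaling its form is a sum of three squares, and $O(W)$ is the group of $48$ signed permutation matrices. There are two conjugacy classes of reflections: six whose fixed plane is isotropic, and three whose fixed plane is anisotropic. Let $S(W)$ be the subgroup generated by the first six. It is $S_4$ in its standard representation, and $O(W)=\{\pm1\}\times S(W)$.

\begin{lem}\label{lem:S}
Suppose $W$ has determinant $-1$. An element of $O(W)$ lies in $S(W)$ if and only if either
\begin{itemize}
\item[(i)] its characteristic polynomial is $(T-1)^3$ or $(T+1)(T^2+1)$; or
\item[(ii)] its characteristic polynomial is $(T+\eta)^2(T-\eta)$ with $\eta=\pm1$, and an eigenvector for $\eta$ has norm $-\eta$.
\end{itemize}
\end{lem}

\begin{proof}
The identity, the $3$-cycles and the $4$-cycles have the polynomials in (i), and no element of $-S(W)$ has these. All other elements of $S(W)$ have a polynomial as in (ii). An element $g\in O(W)$ with such a polynomial is $-\eta$ times a reflection, because the orthogonal group of a plane over $\F_3$ is a $2$-group. The fixed plane of that reflection is isotropic exactly when its determinant is $-1$, that is, when the eigenvector for $\eta$ has norm $1$. Since $-1\notin S(W)$, the claim follows.
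\end{proof}

\subsection{Local lattices with a given similitude}

Let $f,g$ be the standard basis of $\langle-m\rangle\oplus\langle1\rangle$ over $\cO_\ell$, and let $\epsilon=\pm1$. The endomorphisms of this lattice which multiply $h$ by $\mu\neq0$ and have determinant $\epsilon\mu$ are given by
\begin{equation}\label{eq:plane}
f\mapsto\xi f+m\eta g,\qquad g\mapsto\epsilon(\bar\eta f+\bar\xi g),\qquad
\xi,\eta\in\cO_\ell,\quad \Nm\xi-m\Nm\eta=\mu .
\end{equation}
Indeed, the image of $f$ determines that of $g$ by orthogonality and by the determinant. The trace is $\xi+\epsilon\bar\xi$.

\begin{lem}\label{lem:local}
\textup{(1)} Let $Q\in\cO[T]$ be irreducible with roots of absolute value $\sqrt q$, and let $\ell\ne3$. Then there is a unimodular $Q$-lattice over $\cO_\ell$.

In the remaining parts, $Q$ is a separable self-dual polynomial over $\cO_\ell$.

\textup{(2)} Let $\ell\in\{2,3\}$. Suppose that $Q$ has odd degree and reduces to a power of a linear polynomial over the residue field. Then there is a unimodular $Q$-lattice which is cyclic over $\cO_\ell[\gamma]$.

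\textup{(3)} Let $\ell=3$ and $Q\equiv T^2+1$. Then unimodular $Q$-lattices exist, and all have determinant $1$.

\textup{(4)} Let $\ell=3$ and $Q\equiv(T\pm1)^2$. Then a unimodular $Q$-lattice of determinant $-1$ exists. One of determinant $1$ exists if and only if $\operatorname{disc}(Q)/Q(0)$ is not a square in $\Q_3$.
\end{lem}

\begin{proof}
(1) The field $M=K[T]/(Q)$ is a CM field. If $M_0$ is its real subfield, then $\cO_{M,\ell}=\cO_\ell\otimes\cO_{M_0}$. Use the form $\tr_{M/K}(\lambda u\bar v)$ on $\cO_{M,\ell}$, where $\lambda$ generates the inverse different of $M_0$ at $\ell$.

(2) The local ring $R=\cO_\ell[T]/(Q)$ has the semilinear involution $T\mapsto q/T$. Let $k=\deg Q$, and let $\alpha$ be the residual root. The socle of the reduction of $R$ is spanned by $s=(T-\alpha)^{k-1}$. For a linear form $\phi:R\to\cO_\ell$, the pairing $\phi(u\bar v)$ is perfect if and only if $\phi(s)\ne0$ in the residue field. It is hermitian if $\phi=\phi^*$, where $\phi^*(u)=\overline{\phi(\bar u)}$.

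Choose $\phi$ with $\phi(s)\neq0$. If $\ell=3$, then $\alpha=\pm1$ and $\bar s=(-1)^{k-1}s=s$, so $\phi+\phi^*$ has both properties. If $\ell=2$, one of $\phi+\phi^*$ and $\omega\phi+\bar\omega\phi^*$ has both.

(3) The trace form on $\cO_3[T]/(Q)$ is unimodular. The orthogonal group of the isotropic plane over $\F_3$ has no element of order $4$. So the reduction of any unimodular $Q$-lattice is anisotropic and has determinant $1$.

(4) Write $Q=T^2-\tau T+\beta^2$ with $\beta\equiv1$. Self-duality gives $\Nm\beta=q$ and $t':=\tau/\beta\in\Z_3$. We need an isometry of $\langle-m\rangle\oplus\langle1\rangle$ with determinant $1$ and trace $t'$, where $m=\pm1$. Put $\xi=t'/2+w\theta$ in \eqref{eq:plane}. Since $3\mid t'^2-4$, we must have $\eta=\theta(u+v\theta)$, and the equation becomes
\[m(u^2+3v^2)-w^2=(t'^2-4)/12,\qquad u,v,w\in\Z_3 .\]
For $m=1$ this is always solvable. The form $u^2+w^2+3v^2$ represents all elements of $\Z_3$ except those in $-3\Q_3^{\times2}$. So for $m=-1$ the equation is solvable exactly when $t'^2-4=\operatorname{disc}(Q)/Q(0)$ is not a square.
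\end{proof}

\subsection{Gluing}

\begin{lem}\label{lem:glue}
Let $\Lambda$ be a unimodular $\cO_\ell$-lattice of rank $3$ and determinant $-1$, and let $e$ be a primitive vector of norm $m\neq0$. Then $L=e^\perp$ has an orthogonal basis $f,g$ with norms $-m,1$ such that $\Lambda$ is spanned by $e$, $g$ and $(e+f)/m$. Conversely, these three vectors always span a unimodular lattice.

A similitude $\gamma$ with $\gamma e=\pi e$, $\pi\in\cO_\ell$, preserves $\Lambda$ if and only if $\gamma L\subset L$ and $(\gamma-\pi)L^\vee\subset L$. In that case $m\mid Q(\pi)$, where $Q$ is the characteristic polynomial of $\gamma$ on $L$.
\end{lem}

\begin{proof}
If $\ell\nmid m$, the first claim follows from the classification of unimodular lattices. Suppose $\ell\mid m$, and choose $u$ with $h(u,e)=1$. By Hensel's lemma and the surjectivity of the trace, some $u+ce$ is isotropic. After rescaling we may assume that $u$ itself is isotropic. Put $f=mu-e$. The plane spanned by $e,u$ has determinant $-1$, so its complement has a generator $g$ of norm $1$. The other claims follow from this basis and from $L^\vee/L\cong\cO_\ell/m$.
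\end{proof}

\subsection{From local to global}

\begin{lem}\label{lem:global}
Let $Q\in\cO[T]$ be irreducible with roots of absolute value $\sqrt q$, and let $\delta\in\Q^\times$. Suppose given a $Q$-lattice over $\cO_\ell$ for each $\ell$, unimodular for almost all $\ell$, and a signature. Suppose that at every place the determinant equals $\delta$ modulo local norms. Then there is a $Q$-lattice over $\cO$ with these completions and this signature.
\end{lem}

\begin{proof}
Let $M$ and $M_0$ be as above. At a place $v$ of $\Q$, a $Q$-space is $M\otimes\Q_v$ with a form $\tr_{M/K}(\lambda_vu\bar u')$, where $\lambda_v\in(M_0\otimes\Q_v)^\times$ is defined up to norms from $M\otimes\Q_v$. Its determinant is $\Nm_{M_0/\Q}(\lambda_v)\operatorname{disc}(M_0)$. Choose $\lambda_\infty$ to give the signature. Almost all $\lambda_\ell$ can be taken to be units, so we obtain an id\`ele $\lambda$ of $M_0$.

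The Artin symbol of $\lambda$ in $\mathrm{Gal}(M/M_0)=\mathrm{Gal}(K/\Q)$ is that of $\Nm_{M_0/\Q}\lambda$. This is the symbol of the rational number $\delta/\operatorname{disc}(M_0)$, hence is trivial. So $\lambda$ lies in $M_0^\times$ up to a norm, and a global $Q$-space exists. At almost every $\ell$, the given lattice is isomorphic to the completion of $\cO_M$. The local lattices therefore define a global one.
\end{proof}

\section{Proof of the main theorems: Picard curves and Picard lattices}

\subsection{Geometric results}

We use the following known theorems.
\begin{itemize}
\item[(T)] An indecomposable principally polarized abelian threefold over an algebraically closed field is the Jacobian of a smooth curve \cite{OU}. Each of its automorphisms is induced, up to sign, by an automorphism of the curve. If the threefold is defined over $\F_q$, then it or its quadratic twist is the Jacobian of a curve over $\F_q$ \cite{Se}.
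\item[(ST)] Over a complete discrete valuation ring with residue field $\Fb$, lifting a principally polarized abelian variety, with given endomorphisms, is equivalent to lifting its $p$-divisible group with the same structures. This is the Serre--Tate theorem \cite{Ka} combined with Grothendieck's existence theorem.
\item[(LT)] The endomorphism ring of a one-dimensional formal group of height $k$ over $\Fb$ is the maximal order of a division algebra of degree $k$ over $\Q_p$. For any maximal subfield $E$, the group lifts to characteristic zero with its $\cO_E$-action, as a Lubin--Tate group \cite{LT}.
\item[(CM)] A complex abelian variety with complex multiplication is defined over $\overline\Q$ and has potentially good reduction everywhere \cite{ST}.
\end{itemize}

Principally polarized complex abelian threefolds with an action of $\cO$, such that $\omega$ preserves the polarization and has eigenvalues $\omega,\omega,\bar\omega$ on the Lie algebra, correspond to pairs $(\Lambda,X)$. Here $\Lambda$ is a unimodular hermitian $\cO$-lattice of signature $(2,1)$, and $X\subset\Lambda\otimes_\cO\C$ is a negative line. The complex structure is $i$ on $X^\perp$ and $-i$ on $X$. Up to sign, the Riemann form is $\tr(h/\theta)$.

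For a Picard curve over $\F_q$, the differentials $dx/y^2$, $x\,dx/y^2$, $dx/y$ show that $\omega$ has eigenvalues $\ze$-values $\zeta,\zeta,\zeta^2$ on $\mathrm{Lie}\,J$. Thus $J[\fp^\infty]$ has dimension one and height three, and $J[\bar\fp^\infty]$ is its dual. The Weil pairing makes $T_3J$ a unimodular hermitian lattice, up to a scalar. So $W=T_3J/\theta\cong J[\theta]$ carries a quadratic form up to sign.

\begin{lem}\label{lem:frob}
The Frobenius endomorphism of $J$ acts on $W$ by an element of $S(W)$.
\end{lem}

\begin{proof}
Let $B_1,\dots,B_4$ be the points of $C$ with $y=0$. The classes of the $B_i-\infty$ span $J[\theta]$, and their only relation is that their sum vanishes \cite{Sc}. Hence $S_4$ acts faithfully on $W$, its transpositions act as reflections, and Frobenius acts through $S_4$.

The Gram matrix of these four classes is locally constant on the space of ordered quadruples of distinct points of the affine line over $\Fb$. That space is connected, so $S_4$ preserves the form. It has index two in $O(W)$, so its six transpositions form a conjugacy class of $O(W)$. Thus it equals $S(W)$.
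\end{proof}

\subsection{Lattice theoretic description of the polynomials that occur}

\begin{defn}
Let $P$ be admissible. A \emph{Picard lattice} for $P$ is a unimodular $P$-lattice $\Lambda$ over $\cO$ of signature $(2,1)$ such that:
\begin{itemize}
\item[(L1)] $\Lambda^1:=\ker P^1(\gamma)$ is positive definite;
\item[(L2)] $\Lambda^1$ has no vector of norm $1$;
\item[(L3)] the reduction of $\gamma$ lies in $S(\Lambda/\theta\Lambda)$.
\end{itemize}
\end{defn}

\begin{thm}\label{thm:lattice}
A polynomial occurs if and only if it is admissible and has a Picard lattice.
\end{thm}

\begin{proof}
\textbf{Step 1: from a curve to a lattice.}
Let $\gamma$ be the Frobenius endomorphism of $J$. Over $\Fb$, write $G=J[\fp^\infty]=G^0\times G^{\mathrm{et}}$. By (LT), applied to a maximal subfield containing $\gamma$, the group $G$ lifts together with $\gamma$ and $q\gamma^{-1}$. We lift $J[\bar\fp^\infty]$ by duality. By (ST) we obtain a lift $A$ of $J$ with its polarization, its $\cO$-action and $\gamma$. Embed the base ring in $\C$ so that the root of unity lifting $\zeta$ goes to $\omega$.

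Then $\Lambda=H_1(A(\C),\Z)$ is a unimodular $P_C$-lattice of signature $(2,1)$. The roots of $P_C$ have absolute value $\sqrt q$. The endomorphism $\gamma$ is invertible on $G^{\mathrm{et}}$. On $G^0$ it has degree $q$ and generates a field. Hence $P_C$ is admissible.

On the $\fp$-divisible group of the abelian subvariety defined by $\Lambda^1$, the endomorphism $\gamma$ is invertible. That group is therefore \'etale. So $\Lambda^1\perp X$, which gives (L1). A vector of norm one in $\Lambda^1$ would split an elliptic curve off the polarized variety $A$, and hence off $J$. This gives (L2). Finally $\Lambda\otimes\Z_3=T_3J$, so (L3) is Lemma \ref{lem:frob}.

\textbf{Step 2: from a lattice to a CM point.}
Conversely, let $\Lambda$ be a Picard lattice for $P$, and let $V^0$ be the orthogonal complement of $\Lambda^1$ in $\Lambda\otimes\Q$. We choose a CM field $M\subset\mathrm{End}_K(V^0)$ of degree $\dim V^0$ over $K$. It is to contain $\gamma$, the adjoint involution is to induce complex conjugation on it, and it is to have exactly one prime $\mathfrak P\mid\fp$ dividing $\gamma$.

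If $P^0$ is irreducible, take $M=K[\gamma]$; the last property is admissibility. Otherwise $\gamma$ is a scalar on $V^0$. Then take $M=K[s]$, where $s$ is self-adjoint, has distinct real eigenvalues, and has characteristic polynomial irreducible over $\Q_p$. Such an $s$ exists by weak approximation, since at the split prime $p$ the self-adjoint operators form a full matrix space.

By (L1), exactly one eigenline $X$ of $M$ in $V^0\otimes_K\C$ is negative. Let $\tau:M\to\C$ be its character. The abelian variety $A$ attached to $(\Lambda,X)$ has complex multiplication, and $M$ acts on the line $X\subset\mathrm{Lie}\,A$ through $\bar\tau$. Choose a place of $\overline\Q$ which induces $\mathfrak P$ through $\bar\tau$. By (CM), $A$ extends at that place over a complete discrete valuation ring with residue field $\Fb$. Let $\bar A$ be its reduction. The eigenvalues of $\omega$ on $\mathrm{Lie}\,\bar A$ are $\zeta,\zeta,\zeta^2$.

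\textbf{Step 3: descent to $\F_q$.}
Over the valuation ring, write $A[\fp^\infty]=\mathcal G'\times\mathcal G''$, where $\gamma$ is topologically nilpotent on $\mathcal G'$ and invertible on $\mathcal G''$. The group $A[\fp^\infty]$ has dimension one, and $\gamma$ acts on its Lie algebra by the non-unit $\bar\tau(\gamma)$. So $\mathcal G''$ is \'etale and $\mathcal G'$ has dimension one. The rational Tate module of $\mathcal G'$ is one-dimensional over $M_{\mathfrak P}$, so $\mathcal G'$ is connected. On it, $\gamma$ has degree $p^{v_\fp(d)}=q$.

A one-dimensional formal group over $\Fb$ has a unique subgroup of order $q$. Hence $\gamma$ and the relative $q$-Frobenius $F$ have the same kernel on $\bar A[\fp^\infty]$. By duality the same holds on $\bar A[\bar\fp^\infty]$. Thus $\gamma=\phi\circ F$ for an isomorphism $\phi:\bar A^{(q)}\to\bar A$ respecting $\cO$ and the polarization.

A polarized abelian variety has finitely many automorphisms. So a power of $\gamma$ is the Frobenius of a model of $\bar A$ over a finite field, and the descent datum $\phi$ is effective. We obtain a model of $\bar A$ over $\F_q$ with Frobenius $\gamma$.

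\textbf{Step 4: $\bar A$ is indecomposable.}
Suppose not. The indecomposable factors are permuted by $\omega$, and each is preserved because $1+\omega+\omega^2=0$. So there is an $\cO$-linear self-adjoint idempotent $\varepsilon\neq0,1$. Replacing it by $1-\varepsilon$ if necessary, we may assume that it kills the reduction of $\mathcal G'$. It then lifts to $\mathcal G'\times\mathcal G''$, to the dual group, and by (ST) to $A$. The lift kills $X$. Hence $\varepsilon\Lambda$ is a nonzero unimodular sublattice orthogonal to $X$.

The vectors of $V^0$ orthogonal to $X$ form a proper $M$-subspace, which must be zero. Therefore $\varepsilon\Lambda\subset\Lambda^1$. A positive definite unimodular $\cO$-lattice of rank one or two has a vector of norm one, by \eqref{eq:reduced}. This contradicts (L2).

\textbf{Step 5: the curve.}
By (T), there is a curve $C/\F_q$ whose Jacobian is a model of $\bar A$ with Frobenius $\pm\gamma$. Since $\omega=(-\omega)^4$, the element $\omega$ is induced by an automorphism $\rho$ of order three. It commutes with Frobenius, so it is defined over $\F_q$.

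As $\rho$ fixes no nonzero differential, $C/\langle\rho\rangle$ has genus zero, and there are five branch points. Their Kummer exponents sum to zero modulo $3$, so four of them are equal and the fifth is different. The fifth point is therefore rational, and we place it at infinity. This gives an equation $y^3=f(x)$ with $f$ a separable quartic. The eigenvalues on the Lie algebra show that $\rho(x,y)=(x,\zeta y)$.

By Lemma \ref{lem:frob}, (L3) and the fact that $-1\notin S(W)$, the Frobenius is $+\gamma$. Hence $P_C=P$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:irr} and Corollary \ref{cor:count}}

Self-duality gives $b=d\bar a/q\equiv ad$. The reduction of $P$ is therefore as follows.
\[
\begin{array}{c|ccc}
 &a\equiv0&a\equiv1&a\equiv-1\\\hline
d\equiv1&(T-1)^3&(T-1)(T^2+1)&(T+1)^2(T-1)\\
d\equiv-1&(T+1)^3&(T-1)^2(T+1)&(T+1)(T^2+1)
\end{array}
\]
By Hensel's lemma, $P$ factors over $\cO_3$ into self-dual blocks according to these coprime factorizations. Every unimodular $P$-lattice over $\cO_3$ is the orthogonal sum of the corresponding blocks.

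\begin{proof}[Proof of Theorem \ref{thm:irr}]
The first assertion is part of Theorem \ref{thm:lattice}. Let $P$ be irreducible, so that $\Lambda^1=0$. By Lemmas \ref{lem:local}(1) and \ref{lem:global}, a Picard lattice exists if and only if there is a unimodular $P$-lattice over $\cO_3$ of determinant $-1$ satisfying (L3). The determinant is no restriction, because replacing $h$ by $-h$ changes it without affecting (L3).

Unimodular $P$-lattices over $\cO_3$ always exist, by Lemma \ref{lem:local}. By Lemma \ref{lem:S}, all of them satisfy (L3) if $(a,d)\equiv(0,1)$ or $(-1,-1)$. None does if $(a,d)\equiv(0,-1)$ or $(1,1)$. If $(a,d)\equiv(1,-1)$, then (L3) says that the block of rank two has determinant $-1$. This can always be arranged.

If $(a,d)\equiv(-1,1)$, then (L3) says that this block has determinant $1$. Let $\alpha_1,\alpha_2$ be its roots and $\alpha_3$ the third root. Then
\[\Delta=\frac{(\alpha_1-\alpha_2)^2}{\alpha_1\alpha_2}\cdot\prod_{i=1,2}\frac{(\alpha_i-\alpha_3)^2}{\alpha_i\alpha_3}.\]
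The product on the right lies in $\Z_3$ and is $\equiv16$, so it is a square. Lemma \ref{lem:local}(4) now gives (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:count}]
There are six values of $d$, three in each nonzero class modulo $\theta$. For each of them, the admissible polynomials correspond to the $a\in\cO$ such that $a/d^{1/3}$ is the trace of an element of $\mathrm{SU}(3)$. These $a$ fill a region of area proportional to $p$ and of boundary length $O(\sqrt p)$. So they are equidistributed modulo any fixed power of $3$.

Only $O(\sqrt p)$ of them give reducible polynomials. Indeed there are twelve possible roots in $\cO$, and each confines $a$ to a real line.

Suppose $(a,d)\equiv(-1,1)$, and write $a=a_0+a_1\theta$ over $\Z_3$. Then $\Delta\in3\Z_3$, and $\partial\Delta/\partial a_0\equiv a_0^3$ is a unit. So $\Delta$ is equidistributed in $3\Z_3$, where the squares have relative measure $1/8$. The limiting proportion is $(3+7/8)/6=31/48$.
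\end{proof}

\subsection{Proof of Theorem \ref{thm:red}}

In each case we decide whether a Picard lattice exists. In case (A), $\gamma$ is a scalar, and the only condition is (L3), which reads $\pi\equiv1$.

\subsubsection{The cases (B): local conditions}
Here $\Lambda^1=\cO e$ with $e$ of norm $m>0$, and (L2) says that $m>1$.

In case (B3), $\gamma$ is the scalar $\alpha$ on $e^\perp$. The lattice of Lemma \ref{lem:glue} can be formed over $\cO$, and it is $\gamma$-stable exactly when $m\mid\pi-\alpha$. Lemma \ref{lem:S} gives the stated condition.

In cases (B1) and (B2), put $\epsilon=1$ and $\epsilon=-1$ respectively. Note that $r\neq0$, since $P^0$ is irreducible. Say that $m$ is \emph{allowed at $\ell$} if there is a unimodular $P$-lattice over $\cO_\ell$ of determinant $-1$ with a primitive $\pi$-eigenvector of norm $m$. By Lemma \ref{lem:global}, applied to $e^\perp$ with $\delta=-m$, any family of such local lattices comes from a global one. So $P$ occurs if and only if some $m>1$ is allowed at every prime, with a lattice at $3$ satisfying (L3).

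By Lemma \ref{lem:glue} and \eqref{eq:plane} with $\xi=\pi+z$, the integer $m$ is allowed at $\ell$ if and only if there is $z\in m\cO_\ell$ with
\begin{equation}\label{eq:allowed}
z+\epsilon\bar z=\begin{cases}-r&(\epsilon=1),\\-r\theta&(\epsilon=-1),\end{cases}
\qquad\quad \tr(\bar\pi z)+\Nm z\in m\,\Nm\cO_\ell .
\end{equation}
The first equation forces $m\mid r$, which we assume from now on. In case (B1) we have $z=r\omega+w\theta$ with $w\in m\Z_\ell$. Put $x'=(3y-x)/2$. Then $\tr(\bar\pi z)+\Nm z$ equals
\[\varphi(w)=3w^2+3(y+r)w+r(r+x')=\tfrac14\bigl(D+3(y+r+2w)^2\bigr).\]
For inert $\ell$, the nonzero norms are the elements of even valuation. We need three facts.

\smallskip
(a) \emph{Let $\ell\ne3$. Then $m$ is allowed at $\ell$ if $\ell\nmid m$, or $\ell$ splits in $K$, or $v_\ell(m)=v_\ell(r)$.}

The first case is Lemma \ref{lem:local}(1). In the second, the norm is surjective. In the third, we may assume that $\ell$ is inert and divides $r$. Then $z/r$ runs over a line which misses the origin modulo $\ell$. The nonzero linear form $\tr(\bar\pi\,\cdot)$ cannot vanish modulo $\ell$ on all of that line, so \eqref{eq:allowed} is solvable.

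\smallskip
(b) \emph{In case (B1), let $\ell\mid r$ be inert. If $D$ is a square in $\Q_\ell$, no odd $v_\ell(m)$ is allowed. Otherwise $v_\ell(m)=1$ is allowed.}

If $D$ is a square, every $\varphi(w)$ is a nonzero norm. Otherwise $\Q_\ell(\sqrt{-3D})$, the splitting field of $\varphi$, is $\Q_\ell$ or is ramified. Also $\varphi$ has a root $\beta$ of positive valuation. If $\beta\in\Q_\ell$, take $w=\beta$. If not, take $w\in\Z_\ell$ closest to $\beta$. Then $\ell\mid w$, and $v_\ell(\varphi(w))=2v_\ell(w-\beta)$ is odd.

\smallskip
(c) \emph{In case (B1), let $\ell$ be inert and let $k=v_\ell(r)\geq3$ be odd. Then $v_\ell(m)=2$ is allowed, except when $k=3$ and $\ell^2\mid y$.}

Put $s=v_\ell(y+r)$. If $k>2s$, the Newton polygon gives a root of $\varphi$ in $\ell^2\Z_\ell$. If $k<2s$, then $\ell^2\mid y$, so $x'$ is a unit and $v_\ell(\varphi(0))=k$. For $k\ge5$ we then have $v_\ell(\varphi(\ell^2))=4$. For $k=3$ we have $v_\ell(\varphi(w))=3$ for all $w\in\ell^2\Z_\ell$.

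\subsubsection{Case (B1)}
By Lemma \ref{lem:S}, the classes $(t,\pi)\equiv(0,1)$ and $(1,-1)$ are excluded. In the other classes we use $x\equiv-\pi$.

Suppose $(t,\pi)\equiv(0,-1)$ or $(1,1)$. Then $3\nmid r$. By Lemmas \ref{lem:S} and \ref{lem:local}(3),(4), the condition at $3$ is that $m\equiv-1$ and that $D$ is not a square in $\Q_3$. The latter is automatic if $3\mid t$. Such an $m$ has odd valuation at some inert prime, so (a) and (b) give the result.

Suppose $(t,\pi)\equiv(-1,-1)$. Then $r\equiv-1$, and the condition at $3$ is $m\equiv1$. By (a), a suitable $m>1$ exists if $r$ has a split prime factor, or an inert prime factor of even multiplicity, or two distinct inert prime factors. There remain $r=-1$ and $r=\ell^k$ with $\ell$ inert and $k$ odd. For $r=-1$ and $r=\ell$ there is no suitable $m$. The other values are covered by (c).

Suppose $(t,\pi)\equiv(-1,1)$. Then (L3) is automatic, $x'\equiv-1$, and $r=3^kr'$ with $k\ge1$ and $3\nmid r'$. The nonzero norms at $3$ are the elements of the sets $3^i(1+3\Z_3)$. Any $m\equiv1$ is allowed at $3$, by Lemma \ref{lem:local}(4). If $v_3(m)=k$, then $\varphi(w)\equiv-r\pmod{3^{k+1}}$, so $m$ is allowed at $3$ exactly when $-r/m\equiv1$. Together with (a), this gives a suitable $m$ in three cases:
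\begin{itemize}
\item $m=-r$, if $r<0$;
\item $m=3^k$, if $r>0$ and $r'\equiv-1$;
\item $m=r'$, if $r'>1$ and $r'\equiv1$.
\end{itemize}
There remains $r=3^k$, where $m=r$ is not allowed. This excludes $k=1$. For $k\ge2$ we try $m=3$, which is the only choice when $k=2$. We have
\[\varphi(3u)=27u^2+9(y+r)u+r(r+x').\]
If $3\nmid y$, then $\varphi(3u)/9\equiv1$ for some $u$. If $3\mid y$ and $k=2$, then $\varphi(3u)/9\equiv-1$ for all $u$, so $m=3$ is not allowed. If $3\mid y$ and $k\ge3$, then $\varphi(3u)/27$ is a monic integral quadratic in $u$. Over $\F_3$ such a polynomial takes the value $1$ or has a simple root. Either way $m=3$ is allowed.

\subsubsection{Case (B2)}
Over $\cO_3$, the polynomial $P^0$ has roots $\beta\equiv\pi$ and $\beta'\equiv-\pi$, both of norm $q$. If $3\nmid m$, we may take $e^\perp$ at $3$ to be the orthogonal sum of two eigenlines, with either unit class for the norm on the $\beta'$-line. So (L3) can be arranged. By (a), $P$ therefore occurs as soon as $r$ has a prime factor other than $3$.

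Otherwise we need $3\mid m\mid r$. Then $e$ reduces to an isotropic vector in the two-dimensional eigenspace, so (L3) holds exactly when $\pi\equiv1$. Finally, $P^0(\pi)=\pi\theta r$ gives $\beta-\pi\in r\cO_3$. Hence $z=\beta-\pi$ solves \eqref{eq:allowed} at $3$ with $m=3$.

\subsubsection{Cases (C1) and (C2)}
In all the cases (C), a primitive $\pi$-eigenvector has norm $-m<0$. By Lemma \ref{lem:glue}, $\Lambda^1$ is everywhere locally isomorphic to $\langle m\rangle\oplus\langle1\rangle$. On $\Lambda^1$ the map $\gamma/\bar\pi$ is an isometry of the lattice. Indeed it is invertible away from $\bar\fp$, and at $\bar\fp$ this follows by duality, since $m\mid P^1(\pi)$ is prime to $p$. Two non-proportional vectors of norm one in a definite lattice are orthogonal. Hence
\begin{equation}\label{eq:L2}
\text{(L2) fails}\iff m=1\text{ or }\Lambda^1\text{ contains an eigenvector of norm }1.
\end{equation}

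In case (C1), (L2) thus says that $m>1$, and (L3) says that $\pi\equiv-1$. The integer $m$ divides $r:=P^1(\pi)=x^2-2q$, and $r\equiv-1$. By Lemma \ref{lem:local}(3), $m\equiv1$.

Conversely, let $m\equiv1$ divide $r$. The field $M=K[T]/(P^1)$ has ring of integers $\cO[i]$. Its ideal $\mathfrak m=(m,\gamma-\pi)$ is stable under conjugation and has quotient $\cO/m$. At $\ell\ne3$ the extension $M/M_0$ is unramified, so $\mathfrak m$ has a real generator there. Multiply the form in the proof of Lemma \ref{lem:local}(1) by that generator. We get a lattice $L$ with $L^\vee/L\cong\cO_\ell/m$, on which $\gamma$ acts as $\pi$. Lemmas \ref{lem:global} and \ref{lem:glue} then produce $\Lambda$. A divisor $m>1$ of $r$ with $m\equiv1$ exists unless $r$ is $-1$ or a prime.

In case (C2), $\gamma$ is the scalar $\alpha$ on $\Lambda^1$, and gluing is possible exactly when $m\mid\pi-\alpha$. By Lemma \ref{lem:binary}, (L2) can be satisfied exactly when $m\notin\{1,2,3,4,6\}$. Lemma \ref{lem:S} gives the congruences.

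\subsubsection{Case (C3)}
Let $e_0,e_1,e_2$ be primitive eigenvectors, with norms $b_0<0<b_1,b_2$. By \eqref{eq:L2}, (L2) says that no $b_i$ is $\pm1$. A lattice with given $b_i$ is the same as a family of local unimodular $\gamma$-stable lattices in the space $\bigoplus Ke_i$, in each of which the $e_i$ are primitive. We classify the local lattices.

\emph{First type: some $b_k$ is an $\ell$-adic unit.} Then $e_k$ splits off, and its complement is obtained by gluing $\cO_\ell e_i$ to $\cO_\ell e_j$. This is possible if and only if $b_i$ and $b_j$ have the same valuation $s\le v_\ell(n_{ij})$ and, when $\ell=3$ and $s>0$, also $b_i/b_j\equiv-1$. As the determinant is $-1$, the last condition means $b_k\equiv1$.

We have $b_k\mid P'(\pi_k)$, and $\pi_2/\pi_1$ is a sixth root of unity other than $1$. So the lattice is of the first type unless $\ell\in\{2,3\}$ and all three roots are congruent modulo the prime of $\cO$ above $\ell$. Let $v$ be the valuation at that prime.

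\emph{Second type: no $b_k$ is a unit.} We claim that $\Lambda_\ell$ is then cyclic over $\cO_\ell[\gamma]$. Since $v(\pi_1-\pi_2)=1$, there is an index $k$ with $v(P'(\pi_k))=2$. Put $L=e_k^\perp$. The module $L/(\gamma-\pi_k)\Lambda_\ell$ has length $2-v(b_k)$. If $v(b_k)=2$, the claim follows from Nakayama's lemma.

Otherwise $v(b_k)=1$, so $\ell=2$. Write $L/(\cO_2e_i+\cO_2e_j)\cong\cO_2/2^s$, with a generator $(e_i+ue_j)/2^s$, $u$ a unit. Then $v(b_i)+v(b_j)=2s+1$, and both terms are at least $s$. So they are $s$ and $s+1$. The generator then has integral norm only if $s=0$. This is the first type, a contradiction.

Conversely, cyclic unimodular lattices exist by Lemma \ref{lem:local}(2). On such a lattice the form is $\phi(u\bar u')$, and the primitive eigenvectors are $e_i'=\prod_{j\ne i}(\gamma-\pi_j)$. Their norms are $\overline{P'(\pi_i)}\,\phi(e_i')$, where the three units $\phi(e_i')$ have the same residue $\kappa$. For $\ell=2$ the only condition is therefore $v_2(b_i)=v_2(n_{ij}n_{ik})$ for all $i$.

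Suppose the lattice is of the first type at $3$. The classification shows that the possible triples $(b_i)$ are exactly the triples $(c_i)$ satisfying (1) and (2). By Lemma \ref{lem:S}, (L3) amounts to (3) together with the roots not all being $\equiv-1$. This is the first alternative of (C3).

Suppose it is of the second type at $3$. Then (L3) says that all roots are $\equiv1$. Put $z_1=(y-x)/2$ and $z_2=(-x-y)/2$. Then
\[\pi_0-\pi_1=-\omega^2\theta z_1,\qquad\pi_0-\pi_2=\omega\theta z_2,\qquad\pi_1-\pi_2=\theta\bar\pi .\]
So the norms of the $e_i'$ are $3\kappa z_1z_2$, $-3\kappa z_1$ and $-3\kappa z_2$, up to factors in $1+3\Z_3$. The determinant $-1$ forces $\kappa=-1$. All other primes are of the first type. The possible triples are therefore
\[(b_0,b_1,b_2)=(-3m_1m_2,\ 3m_1,\ 3m_2),\qquad 0<m_i\mid z_i,\quad z_i/m_i\equiv1 .\]
They all satisfy (L2). Such an $m_i$ exists exactly when $z_i$ is positive or has an inert prime factor. This is the second alternative, and Theorem \ref{thm:red} is proved. \qed

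\appendix
\section{A lemma on binary hermitian lattices}
\subsection{Lattices without vectors of norm one}

Write $[A,B,C]$ for the binary lattice whose Gram matrix has diagonal entries $A,C$ and off-diagonal entries $B,\bar B$. Every complex number lies within $1/\sqrt3$ of $\cO$. So a positive definite binary lattice of determinant $m$ and minimum $A$ has a basis with
\begin{equation}\label{eq:reduced}
A\le C,\qquad \Nm B\le A^2/3,\qquad m=AC-\Nm B\ge2A^2/3 .
\end{equation}

\begin{lem}\label{lem:binary}
Let $m\geq1$. There is a positive definite lattice without vectors of norm one, everywhere locally isomorphic to $\langle1\rangle\oplus\langle m\rangle$, if and only if $m\notin\{1,2,3,4,6\}$.
\end{lem}

\begin{proof}
For a lattice of determinant $m$, the local condition says that $A,B,C$ generate the unit ideal and that, if $3\mid m$, the norms prime to $3$ are $\equiv1$.

Let $m\in\{1,2,3,4,6\}$ and $A\ge2$ in \eqref{eq:reduced}. Then $m\geq3$. If $A=2$, then $m=3$ and $m=6$ violate the condition at $3$, while $m=4$ gives $[2,0,2]$. If $A\geq3$, then $m=6$, $A=C=3$ and $\Nm B=3$. In these last two cases the entries do not generate the unit ideal.

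Conversely, $[A,B,C]$ has no vector of norm one when $1<A<m$, as one sees by completing the square. If $m\ge5$ and $m\not\equiv2\pmod4$, take $A=4$ and $B\in\{0,1,\theta,2\}$ with $4\mid m+\Nm B$. When $4\mid m$, choose $B$ so that $C$ is odd. If $m\ge10$ and $m\equiv2\pmod 4$, take
\[[2,0,m/2],\qquad[3,\theta,m/3+1],\qquad[3,0,m/3],\qquad[6,0,m/6]\]
according as $3\nmid m$, or $m\equiv0$, $3$, $6\pmod9$.
\end{proof}

\end{document}
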